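\documentclass[11pt,reqno]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{propA}{Proposition A}
\newtheorem*{propB}{Proposition B}
\newtheorem*{propC}{Proposition C}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
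\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Existence and Non-existence of Model Companions\\ for Groups of Finite Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ishida, Mizuno and Takeuchi showed that the theory $T_3$ of groups of exponent $3$ has a model companion. This supported Takeuchi's conjecture that $T_n$ has a model companion exactly when the Burnside problem for exponent $n$ has a positive solution. We disprove the conjecture by showing that $T_6$ has no model companion. We also extend their theorem to every nilpotent metabelian variety of finite exponent, and in particular to every variety of finite exponent and class at most $3$. Finally, we show that $T_n$ has no model companion for any odd $n>2^{48}$.
\end{abstract}

\paragraph{Use of generative AI.}
This paper was written by an AI system. Its proofs have not been formalized or refereed.

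\section{Introduction}

Which varieties of groups have a model companion? Every abelian variety does \cite{Eklof}. The variety of all groups does not \cite[Example~3.5.16]{CK}. By theorems of Saracino, neither do the solvable groups of derived length at most $c$, nor the nilpotent groups of class at most $c$, for $c\geq2$ \cite{Sar74,Sar76}. A recent negative result outside the setting of varieties concerns the theory of nonabelian free groups \cite{KS}.

Bounding the exponent leads to positive results. Saracino and Wood treated class at most $2$ and any finite exponent \cite{SW}. Maier treated prime exponent $p$ and class at most $c<p$ \cite{Maier}; see also \cite{dEMRS25,dEMRS26}. In general algebra, the universal Horn theory of a finite structure always has a model companion \cite{BW}, but the variety generated by a finite algebra need not have one \cite{Willard}.

Let $\V_n$ be the variety of groups defined by $x^n=1$, and let $T_n$ be its theory. The starting point of this paper is the theorem of Ishida, Mizuno and Takeuchi that $T_3$ has a model companion \cite{IMT}. They present it as a case of the following conjecture of Takeuchi \cite[Conjecture~1.1]{IMT}, which has its origin in \cite{Tak}.

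\begin{conjecture}\label{conj}
For $n>1$, the existence of a model companion for $T_n$ is equivalent to the local finiteness of $\V_n$.
\end{conjecture}

They also announce that $T_p$ has no model companion when $p$ is a sufficiently large prime. Our results are as follows.

\begin{maintheorem*}
\leavevmode
\begin{enumerate}
\item Every nilpotent metabelian variety of groups of finite exponent has a model companion.
\item The theory $T_6$ has no model companion. Hence Conjecture~\ref{conj} is false.
\item For every odd $n>2^{48}$, the theory $T_n$ has no model companion.
\end{enumerate}
\end{maintheorem*}

Groups of class at most $3$ are metabelian. So part (1) contains the existence theorems of \cite{IMT} and \cite{SW}, and it allows any exponent, any nilpotency class and any further laws. It does not contain Maier's theorem for $c\geq4$.

Part (2) refutes the conjecture because $\V_6$ is locally finite by a theorem of M.~Hall \cite{Hall}. Part (3) proves the announced result on large primes and extends it to composite odd exponents. We do not obtain a complete list of the $n$ for which $T_n$ has a model companion. In particular, the case $n=4$ remains open, and so does the ``only if'' half of the conjecture in general.

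We outline the three arguments. For (1) we follow \cite{IMT} in bounding the size of an obstruction to solving a system of equations. Their bound rests on computing coproducts in $\V_3$, and no such computation is available for an arbitrary variety. Instead, we split an obstruction into many pieces of bounded size. We then show that, in an existentially closed group, a long sum of such pieces equals a short one. This step uses a combinatorial device from proof complexity \cite{BCEIP}.

For (2) we find a universal formula that detects membership in the normal closure of an involution. A model companion would give bounded witnesses for this membership. We rule these out by comparing the exponential dimension of a Heisenberg representation with the polynomial growth of $\log|B(r,3)|$.

For (3) we use centralizers to detect membership in a subgroup, an idea familiar from algebraically closed groups \cite{Mac}. Two elements of an infinite subgroup must have witnesses of the same form. We combine these witnesses in a direct cube and reach a contradiction through Ivanov's HNN-extensions of exponent $n$ \cite{Iv}.

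Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:main} deduces the Main Theorem from three propositions, which are proved in Section~\ref{sec:structure}. Section~\ref{sec:examples} contains examples and open questions.

\section{Preliminaries}\label{sec:prelim}

We work in the language $\{\cdot,{}^{-1},1\}$. A model companion of a variety means a model companion of its theory, and ``exponent $n$'' means that the law $x^n=1$ holds.

\begin{notation}
\leavevmode
\begin{enumerate}
\item $[a,b]=aba^{-1}b^{-1}$, $[a,b,c]=[[a,b],c]$ and $a^b=b^{-1}ab$.
\item $G'$ is the derived subgroup of $G$, and $d(G)$ is the least size of a generating set. The normal closure of $S$ in $G$ is $\ncl{S}_G$.
\item $O_p(G)$ is the largest normal $p$-subgroup of a finite group $G$.
\item $B(r,n)$ is the free group of rank $r$ in $\V_n$.
\item Once a variety $\V$ is fixed, $G*H$ denotes the coproduct \emph{in $\V$}. We write $F(\bar y)$ for the $\V$-free group on $\bar y$, and $G[\bar y]=G*F(\bar y)$. Each factor of a coproduct is a retract of it, and is regarded as a subgroup.
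\end{enumerate}
\end{notation}

\subsection{Model-theoretic background}

A group $M\in\V$ is \emph{existentially closed} (e.c.) if every finite system of equations and inequations over $M$ that is solvable in an extension of $M$ in $\V$ is solvable in $M$. We use two standard facts \cite[Section~3.5]{CK}. First, $\V$ has a model companion if and only if its e.c.\ groups form an elementary class. Second, if the model companion $T^*$ exists, then every group in $\V$ embeds in a model of $T^*$, and every formula is equivalent modulo $T^*$ to an existential one.

\begin{lemma}\label{lem:cert}
Suppose that $\V$ has a model companion $T^*$, and let $\theta(\bar x)$ be a universal formula. There are finitely many conjunctions $\psi_i(\bar x,\bar z)$ of equations and inequations such that:
\begin{enumerate}
\item if $M\models T^*$ and $M\models\theta(\bar a)$, then $M\models\exists\bar z\,\psi_i(\bar a,\bar z)$ for some $i$;
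\item if $X\in\V$ and $X\models\exists\bar z\,\psi_i(\bar a,\bar z)$ for some $i$, then $X\models\theta(\bar a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the $\psi_i$ so that $\theta$ is equivalent to $\bigvee_i\exists\bar z\,\psi_i$ modulo $T^*$. For (2), embed $X$ in a model of $T^*$. The existential formula passes up to that model, and $\theta$ passes back down.
\end{proof}

The next criterion is an equational form of \cite[Fact~2.6]{IMT}. Say that $\V$ has \emph{bounded obstructions} if for all $s,k$ there is a number $\beta(s,k)$ with the following property. Let $M\in\V$ be e.c., let $\bar a\in M^s$ and $|\bar y|=k$, let $E$ be a set of words in $\bar a,\bar y$, and let $u$ be another such word. If $u\in\ncl{E}_{M[\bar y]}$, then $u\in\ncl{E}_{D[\bar y]}$ for some $D\leq M$ containing $\bar a$ with $d(D)\leq\beta(s,k)$.

\begin{lemma}\label{lem:criterion}
A locally finite variety with bounded obstructions has a model companion.
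\end{lemma}

\begin{proof}
Consider a formula
\[
\varphi(\bar x)=\exists\bar y\,\Bigl(\bigwedge_{e\in E}e(\bar x,\bar y)=1\ \wedge\ \bigwedge_{u\in U}u(\bar x,\bar y)\neq1\Bigr)
\]
with $|\bar x|=s$ and $|\bar y|=k$. Call $(X,\bar a)$ \emph{obstructed} if $\varphi(\bar a)$ fails in every extension of $X$ in $\V$. This happens exactly when $\ncl{E(\bar a,\bar y)}_{X[\bar y]}$ contains a nontrivial element of $X$ or some $u(\bar a,\bar y)$ with $u\in U$.

If $M$ is e.c.\ and $\varphi(\bar a)$ fails in $M$, then $(M,\bar a)$ is obstructed. Apply the hypothesis, adding the nontrivial element to $\bar a$ in the first case. We obtain an obstructed pair $(D,\bar a)$ with $D\leq M$ and $d(D)\leq\max\{\beta(s,k),\beta(s+1,k)\}$. By local finiteness, only finitely many obstructed pairs satisfy this bound, up to isomorphism. Let $\chi_\varphi(\bar x)$ be an existential formula saying that $\bar x$ lies in a subgroup with which it forms one of these pairs.

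Every e.c.\ group satisfies all the sentences $\forall\bar x\,(\varphi\vee\chi_\varphi)$. Conversely, a group in $\V$ satisfying them is e.c., because $\chi_\varphi(\bar a)$ excludes $\varphi(\bar a)$ in every extension. So the e.c.\ groups form an elementary class.
\end{proof}

\subsection{Designs for the pigeonhole principle}

The following lemma says that $N$ pigeons can appear to occupy separate holes among $L$, however large $N$ is, as long as only a few holes are inspected at once. Such signed measures are called designs. They were used by Beame, Cook, Edmonds, Impagliazzo and Pitassi \cite{BCEIP} to bound the degree of Nullstellensatz refutations of the pigeonhole principle from below. We prove the integral version that we need.

\begin{lemma}\label{lem:design}
Let $c,N\geq1$ and $L=(c+1)(c+2)/2$. Let $\Omega$ be the set of maps $\alpha:\{1,\dots,L\}\to\{0,1,\dots,N\}$. There is $\mu:\Omega\to\Z$ such that $\sum_\alpha\mu(\alpha)=1$ and
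\[
\sum_{\alpha\in\Omega}\mu(\alpha)\,\bigl(|\alpha^{-1}(i)|-1\bigr)\,f(\alpha)=0
\]
whenever $1\leq i\leq N$ and $f$ is a function from $\Omega$ to an abelian group that depends on at most $c$ of the coordinates $\alpha(l)$.
\end{lemma}

\begin{proof}
We first construct functions $\nu_k:\{1,\dots,L\}^k\to\Z$ for $0\leq k\leq c+1$, starting from $\nu_0=1$. Each $\nu_k$ will be supported on tuples with distinct entries at most $k(k+1)/2$, and will satisfy
\begin{equation}\label{eq:marginal}
\sum_{l_j=1}^L\nu_k(l_1,\dots,l_k)=\nu_{k-1}(l_1,\dots,l_{j-1},l_{j+1},\dots,l_k)\qquad(1\leq j\leq k).
\end{equation}
Put $h_j=k(k-1)/2+j$ and define
\[
\nu_k(l_1,\dots,l_k)=\sum_{\emptyset\neq J\subseteq\{1,\dots,k\}}(-1)^{|J|+1}\,\mathbf 1[\,l_j=h_j\text{ for all }j\in J\,]\ \nu_{k-|J|}\bigl((l_j)_{j\notin J}\bigr).
\]
The support condition holds because the $h_j$ are distinct and larger than all entries used earlier. Now sum over $l_j$. By induction, the terms indexed by $J$ and $J\cup\{j\}$ cancel whenever $j\notin J\neq\emptyset$. The remaining term is indexed by $\{j\}$, and it gives \eqref{eq:marginal}.

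Let $\sigma$ range over the sets of pairs $(i,l)$, with $1\leq i\leq N$ and $1\leq l\leq L$, in which no $l$ is repeated. The functions $\varepsilon_\sigma(\alpha)=\prod_{(i,l)\in\sigma}\mathbf 1[\alpha(l)=i]$ form a basis of $\Z^\Omega$. Hence we may define $\mu$ by prescribing the integers $\mu(\varepsilon_\sigma)=\sum_\alpha\mu(\alpha)\varepsilon_\sigma(\alpha)$. Set
\[
\mu(\varepsilon_\sigma)=\nu_k(l_1,\dots,l_k)\quad\text{if }\sigma=\{(i_1,l_1),\dots,(i_k,l_k)\},\ i_1<\dots<i_k,\ k\leq c+1,
\]
and $\mu(\varepsilon_\sigma)=0$ otherwise. Taking $\sigma=\emptyset$ gives $\sum_\alpha\mu(\alpha)=1$.

It is enough to check the required identity for $f=\varepsilon_\sigma$ with $|\sigma|\leq c$. We have
\[
|\alpha^{-1}(i)|\,\varepsilon_\sigma=\bigl|\{l:(i,l)\in\sigma\}\bigr|\,\varepsilon_\sigma+\sum_{l\text{ unused in }\sigma}\varepsilon_{\sigma\cup\{(i,l)\}},
\]
and we must show that $\mu$ takes the value $\mu(\varepsilon_\sigma)$ on this function. If some first coordinate is repeated in $\sigma$, then $\mu$ vanishes on $\varepsilon_\sigma$ and on every term. Suppose that none is repeated. If $i$ occurs in $\sigma$, then the first term is $\varepsilon_\sigma$ and $\mu$ vanishes on the others. If $i$ does not occur, use \eqref{eq:marginal}.
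\end{proof}

\subsection{Group-theoretic background}

The derived subgroup of a metabelian group is written additively.

\begin{lemma}\label{lem:metab}
Let $\V$ be a metabelian variety of class at most $c$ and of finite exponent.
\begin{enumerate}
\item If $X=X_0*X_1*\dots*X_r$, then $X'$ is generated by the subgroups $(X_0*X_{i_1}*\dots*X_{i_j})'$ with $j\leq c$.
\item Let $F=F(\bar y)$ with $\bar y$ finite. For $X\in\V$, define an additive map
\[
\lambda:(X')^F\to X[\bar y]',\qquad \lambda\bigl((\rho_f)_{f\in F}\bigr)=\sum_{f\in F}(\rho_f)^f.
\]
If $R\leq X'$ is normal in $X$, then $\ncl{R}_{X[\bar y]}=\lambda(R^F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $X'$ is generated by commutators of weights $2,\dots,c$ whose entries lie in the factors.

(2) The group $F$ is finite. Modulo $X[\bar y]'$, which centralizes $R$, each element of $X[\bar y]$ has the form $xf$ with $x\in X$ and $f\in F$. Since $R$ is normal in $X$, conjugation by $xf$ carries $R$ to its conjugate by $f$.
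\end{proof}

\begin{fact}[Levi and van der Waerden \cite{LW}]\label{fact:3}
Groups of exponent $3$ have class at most $3$, and $B(3,3)$ has class exactly $3$. Moreover $|B(r,3)|=3^{\kappa(r)}$, where $\kappa(r)=r+\binom r2+\binom r3$.
\end{fact}

\begin{fact}[M.~Hall \cite{Hall}]\label{fact:6}
The variety $\V_6$ is locally finite.
\end{fact}

The next lemma is a familiar special case of the results of Hall and Higman \cite{HH}.

\begin{lemma}\label{lem:HH}
If $G\in\V_6$ is finite, then $G/O_3(G)$ has a normal elementary abelian Sylow $2$-subgroup.
\end{lemma}

\begin{proof}
By Burnside's $p^aq^b$ theorem, $\bar G=G/O_3(G)$ is solvable. Its Fitting subgroup is $O_2(\bar G)$, which therefore contains its own centralizer. A Sylow $2$-subgroup of $\bar G$ has exponent $2$, so it is abelian. Thus it centralizes $O_2(\bar G)$, and hence equals it.
\end{proof}

\begin{fact}[Adian and Lysenok \cite{AL}]\label{fact:AL}
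For every odd $n\geq1003$ there is an infinite $2$-generator group $A\in\V_n$ in which every proper subgroup is cyclic.
\end{fact}

\begin{fact}[Ivanov \cite{Iv}]\label{fact:Iv}
Let $n>2^{48}$ be odd, let $Q\in\V_n$, and let $\mathcal G$ be an ordinary HNN-extension of $Q$. For $g\in\mathcal G$, let $\mathcal F(g)$ be the largest subgroup of $Q$ normalized by $g$, and let $\tau_g$ be the automorphism of $\mathcal F(g)$ induced by $g$. Suppose that every $g\in\mathcal G$ not conjugate into $Q$ satisfies the following.
\begin{enumerate}
\item The subgroup $\langle\tau_g,\mathcal F(g)\rangle$ of the holomorph of $\mathcal F(g)$ has exponent $n$.
\item If $g^{-k}qg^k\in Q$ for all $0\leq k\leq\lfloor2^{-16}n\rfloor$, then $q\in\mathcal F(g)$.
\end{enumerate}
Then the natural map $Q\to\mathcal G/\mathcal G^n$ is injective, where $\mathcal G^n$ is the subgroup generated by all $n$-th powers.
\end{fact}

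\section{Main results}\label{sec:main}

Each part of the Main Theorem is derived here from one proposition. The proofs of the three propositions are postponed to Section~\ref{sec:structure}.

\begin{propA}
Every nilpotent metabelian variety of finite exponent has bounded obstructions.
\end{propA}

\begin{theorem}\label{thm:A}
Every nilpotent metabelian variety of finite exponent has a model companion.
\end{theorem}

\begin{proof}
Such a variety is locally finite, so Proposition~A and Lemma~\ref{lem:criterion} apply.
\end{proof}

We turn to exponent $6$. Let $\W\subseteq\V_6$ be the variety of extensions of an elementary abelian $2$-group by a group of exponent $3$. Consider the universal formula
\[
\theta(x,y):\qquad\forall z_1z_2z_3\ \Bigl(\bigl[x,[z_1,z_2,z_3]\bigr]=1\ \to\ \bigl[y,[z_1,z_2,z_3]\bigr]^3=1\Bigr).
\]

\begin{lemma}\label{lem:theta1}
Let $G\in\V_6$ and $a\in G$ with $a^2=1$. Then $G\models\theta(a,b)$ for every $b\in\ncl{a}_G$.
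\end{lemma}

\begin{proof}
Let $t=[z_1,z_2,z_3]$ commute with $a$. By Fact~\ref{fact:6}, we may assume that $G$ is finite. Let $W$ be the normal Sylow $2$-subgroup of $\bar G=G/O_3(G)$, and put $K=\bar G/W$. Then $W$ is a right $\F_2[K]$-module containing $\bar a$, and $\bar b=\bar a r$ for some $r\in\F_2[K]$. The group $K$ has exponent $3$, so the image of $t$ is central in $K$. Since $t$ fixes $\bar a$, it fixes $\bar b$. Thus $[b,t]\in O_3(G)$, and $[b,t]^3=1$.
\end{proof}

\begin{lemma}\label{lem:theta2}
Let $D\in\V_6$ be finite, and let $a,b\in D$ with $b^2=1$ and $b\notin\ncl{a}_D\,O_3(D)$. Then there are $H\in\W$ and an embedding $D\to D\times H$ such that $\theta$ fails in $D\times H$ at the images of $a,b$.
\end{lemma}

\begin{proof}
Put $\bar D=D/\ncl{a}_D\,O_3(D)$. By Lemma~\ref{lem:HH}, $\bar D=W\rtimes K$, where $W$ is an elementary abelian $2$-group and $K$ is a Sylow $3$-subgroup. We have $\bar a=1$ and $1\neq\bar b\in W$. Let $B=B(3,3)$ have free generators $z_1,z_2,z_3$, so that $t=[z_1,z_2,z_3]\neq1$. Set
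\[
H=(W\otimes_{\F_2}\F_2[B])\rtimes(K\times B)\in\W.
\]
Identify $\bar D$ with $(W\otimes1)\rtimes K\leq H$, and embed $D$ by $x\mapsto(x,\bar x)$. The triple commutator $(1,t)$ commutes with $(a,1)$. However, $t$ moves $\bar b\otimes1$, so the commutator of $(b,\bar b)$ and $(1,t)$ has order $2$.
\end{proof}

\begin{propB}
For every $m$ there are a finite group $G\in\W$ and elements $a,b\in G$ such that:
\begin{enumerate}
\item $a^2=b^2=1$ and $b\in\ncl{a}_G$;
\item if $G\leq M\in\V_6$ and $a,b\in D\leq M$ with $d(D)\leq m$, then $b\notin\ncl{a}_D\,O_3(D)$.
\end{enumerate}
\end{propB}

\begin{theorem}\label{thm:B}
No variety $\V$ with $\W\subseteq\V\subseteq\V_6$ has a model companion. In particular, $T_6$ has none.
\end{theorem}

\begin{proof}
Suppose that $T^*$ is a model companion of $\V$. Let $\psi_i(x,y,\bar z)$ be the formulas given by Lemma~\ref{lem:cert} for $\theta$. Apply Proposition~B with $m=|\bar z|+2$, and embed the resulting group $G$ in a model $M$ of $T^*$.

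By Lemma~\ref{lem:theta1}, $M\models\theta(a,b)$. So $M\models\psi_i(a,b,\bar e)$ for some $i$ and some tuple $\bar e$. Put $D=\langle a,b,\bar e\rangle$. Every extension of $D$ in $\V$ satisfies $\psi_i(a,b,\bar e)$, and hence satisfies $\theta(a,b)$. On the other hand, $d(D)\leq m$, so Proposition~B and Lemma~\ref{lem:theta2} give an extension $D\times H\in\V$ in which $\theta(a,b)$ fails.
\end{proof}

Finally, we treat large odd exponents.

\begin{propC}
Let $n>2^{48}$ be odd, and let $A\leq M\in\V_n$, where $A$ is as in Fact~\ref{fact:AL}. Then $M\times M\times M$ embeds in a group $X\in\V_n$ that has an element $t$ with
\[
t^{-1}(x,y,x)\,t=(x,y,y)\qquad\text{for all }x,y\in A.
\]
\end{propC}

\begin{theorem}\label{thm:C}
If $n>2^{48}$ is odd, then $T_n$ has no model companion.
\end{theorem}

\begin{proof}
Suppose that $T^*$ is a model companion. Embed $A=\langle a_1,a_2\rangle$ in a model $M$ of $T^*$, and apply Lemma~\ref{lem:cert} to
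\[
\eta(x_1,x_2,y):\qquad\forall t\ \bigl([x_1,t]=[x_2,t]=1\ \to\ [y,t]=1\bigr).
\]
Every $b\in A$ satisfies $\eta(a_1,a_2,b)$. Since $A$ is infinite, there are distinct $b,b'\in A$, a single index $i$, and tuples $\bar e,\bar e'$ in $M$ such that $\psi_i(a_1,a_2,b,\bar e)$ and $\psi_i(a_1,a_2,b',\bar e')$ both hold.

In $M\times M\times M$, put $\hat a_j=(a_j,a_j,a_j)$ and $\hat b=(b,b',b)$. Equations and inequations that hold in all three coordinates hold in the product. So $\exists\bar z\,\psi_i(\hat a_1,\hat a_2,\hat b,\bar z)$ holds there, and therefore also in the group $X$ of Proposition~C. Hence $X\models\eta(\hat a_1,\hat a_2,\hat b)$. But $t$ centralizes $\hat a_1$ and $\hat a_2$, while $\hat b^{\,t}=(b,b',b')\neq\hat b$.
\end{proof}

\section{Structural analysis}\label{sec:structure}

\subsection{Nilpotent metabelian varieties}

Fix a metabelian variety $\V$ of exponent $n$ and class at most $c$, where $c\geq1$. Put $L=(c+1)(c+2)/2$.

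Let $P\leq M\in\V$, let $Q\in\V$ be finite, and let $\bar w$ be a finite tuple from $(P*Q)'$. For $\varphi\in\Hom(Q,M)$, write $\bar w(\varphi)$ for the image of $\bar w$ under the homomorphism $P*Q\to M$ that extends $\varphi$ and the inclusion of $P$. Call $\bar w$ \emph{reduced} if it is killed by the retraction $P*Q\to P$ that is trivial on $Q$.

\begin{lemma}\label{lem:width}
Suppose that $M$ is e.c.\ and $\bar w$ is reduced. Then every finite sum of tuples $\bar w(\varphi)$, with $\varphi\in\Hom(Q,M)$, is a sum of $L$ such tuples.
\end{lemma}

\begin{proof}
Let $\bar g=\bar w(\varphi_1)+\dots+\bar w(\varphi_N)$. Let $\varphi_0$ be the trivial homomorphism, so that $\bar w(\varphi_0)=0$; we may assume $N\geq1$. Form $H=M*Q_1*\dots*Q_L$ from $L$ copies of $Q$. Let $\bar w^{(l)}$ be the image of $\bar w$ in $M*Q_l$, and put
\[
\rho_j=w_j^{(1)}+\dots+w_j^{(L)}-g_j\in H'.
\]
Let $R$ be the normal closure in $H$ of all the $\rho_j$. We show that $R\cap M$ is trivial. This suffices: the desired equations then have a solution in the extension $H/R$ of $M$, and hence in $M$.

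Take $\Omega$ and $\mu$ from Lemma~\ref{lem:design}. For $\alpha\in\Omega$, let $\ev_\alpha:H\to M$ be the identity on $M$ and $\varphi_{\alpha(l)}$ on $Q_l$. Define an additive map
\[
\mathbb E:H'\to M',\qquad\mathbb E(x)=\sum_{\alpha\in\Omega}\mu(\alpha)\ev_\alpha(x).
\]
It fixes $H'\cap M$ pointwise, since $\sum_\alpha\mu(\alpha)=1$. For $h\in H$ we have
\[
\ev_\alpha(\rho_j^{\,h})=\sum_{i=1}^N\bigl(|\alpha^{-1}(i)|-1\bigr)\,\ev_\alpha\bigl(w_j(\varphi_i)^h\bigr).
\]
The element $w_j(\varphi_i)^h$ lies in $H'$. By Lemma~\ref{lem:metab}(1), the function $\alpha\mapsto\ev_\alpha(w_j(\varphi_i)^h)$ is therefore a sum of functions that each depend on at most $c$ coordinates. Lemma~\ref{lem:design} gives $\mathbb E(\rho_j^{\,h})=0$. These conjugates generate the abelian group $R$, so $\mathbb E$ vanishes on $R$. Hence $R\cap M$ is trivial.
\end{proof}

Taking $P=1$, $Q=F(x,y)$ and $w=[x,y]$, we see that
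\begin{equation}\label{eq:width}
\text{if $M$ is e.c., then every element of $M'$ is a product of $L$ commutators.}
\end{equation}

\begin{proof}[Proof of Proposition A]
Let $M$, $\bar a=(a_1,\dots,a_s)$, $\bar y$, $E$ and $u$ be as in the definition of bounded obstructions, and put $F=F(\bar y)$. Below, ``bounded'' means bounded in terms of $\V$, $s$ and $|\bar y|$.

For any $X\in\V$ with a distinguished tuple $\bar a$, put
\[
T(X)=\bigl[\ncl{E}_{X[\bar y]},\,X[\bar y]\bigr]\leq X[\bar y]'.
\]
A homomorphism $X\to Y$ that preserves $\bar a$ induces a homomorphism $X[\bar y]\to Y[\bar y]$. The latter commutes with the map $\lambda$ of Lemma~\ref{lem:metab} and sends $T(X)$ into $T(Y)$. It sends $T(X)$ onto $T(Y)$ if $X\to Y$ is surjective.

We have $\ncl{E}_{X[\bar y]}=\langle E\rangle\,T(X)$. After multiplying $u$ by a product of words in $E$ and their inverses, we may assume that $u\in T(M)$. We shall find a boundedly generated $D\leq M$ with $u\in T(D)$. Since $M[\bar y]$ is the direct limit of the groups $G[\bar y]$ over finite $G\leq M$, we can fix a finite $G\leq M$ containing $\bar a$ with $u\in T(G)$.

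Let $Q$ be the finite group presented in $\V$ by the generators $z_m,p_{m,l},q_{m,l}$, where $m\mid n$ and $1\leq l\leq L$, and the relations
\[
z_m^{\,m}=[p_{m,1},q_{m,1}]\cdots[p_{m,L},q_{m,L}]\qquad(m\mid n).
\]

\begin{claim}\label{cl:1}
There are a boundedly generated $P\leq M$ containing $\bar a$, a coproduct $\Phi=P*Q_1*\dots*Q_r$ with each $Q_i\cong Q$, a homomorphism $\pi:\Phi\to M$ extending the inclusion of $P$, and $\bar\rho\in(\Phi')^F$ such that
\[
\pi(\bar\rho)=0\qquad\text{and}\qquad u\in\lambda(\bar\rho)+T(\Phi).
\]
\end{claim}

Write $G/G'=\bigoplus_{m\mid n}(\Z/m)^{r_m}$. Any $s$ elements of $\Z^{r_m}$ lie in a direct summand of rank at most $s$. So we can choose $x_1,\dots,x_{r+b}\in G$, with $b\leq sn$, such that $G/G'$ is the direct sum of the cyclic groups $\langle x_iG'\rangle$, of orders $n_i$, and
\[
a_jv_j^{-1}\in G'\quad\text{for some }v_j\in\langle x_{r+1},\dots,x_{r+b}\rangle\qquad(1\leq j\leq s).
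\]
Using \eqref{eq:width}, choose a boundedly generated $P\leq M$ that contains $\bar a$ and $x_{r+1},\dots,x_{r+b}$, and such that $P'$ contains all $a_jv_j^{-1}$ and all $x_i^{n_i}$ with $i>r$.

For $i\leq r$, again by \eqref{eq:width}, there is a homomorphism $Q\to M$ sending $z_{n_i}$ to $x_i$. Use it to define $\pi$ on $Q_i$. Let $\tilde x_i$ be the copy of $z_{n_i}$ in $Q_i$ for $i\leq r$, and let $\tilde x_i=x_i\in P$ for $i>r$. Put $S=\langle\bar a,\tilde x_1,\dots,\tilde x_{r+b}\rangle\leq\Phi$. Since $G$ is nilpotent, the $x_i$ generate it, and so $\pi(S)=G$.

Let $K\leq S$ be generated by $S'$, the elements $a_jv_j^{-1}$ and the elements $\tilde x_i^{\,n_i}$. Then $K\leq\Phi'$ and $\pi(K)\leq G'$. The abelian group $S/K$ has order at most $\prod_in_i=|G/G'|$ and maps onto $G/G'$. Hence $K$ is the kernel of $S\to G/G'$. In particular, $R_0=S\cap\ker\pi$ is contained in $R=\Phi'\cap\ker\pi$.

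Now $G[\bar y]=S[\bar y]/\ncl{R_0}$, and $T(S)$ maps onto $T(G)$. So $u\in T(S)\ncl{R_0}$ in $S[\bar y]$. Mapping to $\Phi[\bar y]$ and using Lemma~\ref{lem:metab}(2), we get $u\in T(\Phi)+\lambda(R^F)$. This proves Claim~\ref{cl:1}.

\medskip
Let $\hat Q$ be the coproduct of $c$ copies of $Q$, and put
\[
\Sigma=\bigl\{\bar w\in((P*\hat Q)')^F:\ \bar w\text{ is reduced and }\lambda(\bar w)\in T(P*\hat Q)\bigr\}.
\]
The size of $\Sigma$ is bounded, because $\V$ is locally finite.

\begin{claim}\label{cl:2}
There is $\bar\rho_\emptyset\in(P')^F$ such that $u\in\lambda(\bar\rho_\emptyset)+T(P)$ in $P[\bar y]$, and $-\bar\rho_\emptyset$ is a finite sum of tuples $\bar w(\varphi)$ with $\bar w\in\Sigma$ and $\varphi\in\Hom(\hat Q,M)$.
\end{claim}

For $J\subseteq\{1,\dots,r\}$, let $\Phi_J$ be the coproduct of $P$ and the $Q_i$ with $i\in J$. Let $p_J:\Phi\to\Phi_J$ be the retraction that kills the other $Q_i$. Define
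\[
\bar\rho_I=\sum_{J\subseteq I}(-1)^{|I\setminus J|}\,p_J(\bar\rho)\ \in(\Phi_I')^F.
\]
By M\"obius inversion, $\bar\rho=\sum_I\bar\rho_I$. The alternating sum defining $\bar\rho_I$ vanishes on $\Phi_{I_0}'$ whenever $I\not\subseteq I_0$. So Lemma~\ref{lem:metab}(1) shows that $\bar\rho_I=0$ for $|I|>c$.

Applying $p_J$ to Claim~\ref{cl:1} gives $u\in\lambda(p_J(\bar\rho))+T(\Phi_J)$. For $J=\emptyset$ this is the first assertion. For $I\neq\emptyset$, the copies of $u$ cancel in the alternating sum, so $\lambda(\bar\rho_I)\in T(\Phi_I)$. Likewise $p_\emptyset(\bar\rho_I)=0$.

When $0<|I|\leq c$, identify $\Phi_I$ with the coproduct of $P$ and the first $|I|$ factors of $\hat Q$. Then $\bar\rho_I\in\Sigma$, and $\pi(\bar\rho_I)=\bar\rho_I(\varphi)$ for some $\varphi\in\Hom(\hat Q,M)$. Claim~\ref{cl:2} now follows from
\[
0=\pi(\bar\rho)=\bar\rho_\emptyset+\sum_{0<|I|\leq c}\pi(\bar\rho_I).
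\]

Group the terms in Claim~\ref{cl:2} according to $\bar w$, and apply Lemma~\ref{lem:width} to each group. We obtain
\[
-\bar\rho_\emptyset=\sum_{\bar w\in\Sigma}\ \sum_{l=1}^L\bar w(\varphi_{\bar w,l})
\]
for suitable $\varphi_{\bar w,l}\in\Hom(\hat Q,M)$. Let $D\leq M$ be generated by $P$ and the images of all the $\varphi_{\bar w,l}$. Then $d(D)\leq d(P)+L\,|\Sigma|\,d(\hat Q)$ is bounded, and the displayed equality holds in $(D')^F$. By the definition of $\Sigma$, the map $\lambda$ sends each term on the right into $T(D)$. Hence $\lambda(\bar\rho_\emptyset)\in T(D)$, and so $u\in T(D)$.
\end{proof}

\subsection{Normal closures in exponent six}

\begin{proof}[Proof of Proposition B]
Let $k\geq1$ and $Y=\F_3^k$, and let $\omega\in\F_4$ be a primitive cube root of unity. Let $V$ be the space of functions $Y\to\F_4$. Let $K$ be the group acting on $V$, on the right, that is generated by the $k$ coordinate translations and the $k$ multiplications by the functions $y\mapsto\omega^{y_i}$. These $2k$ generators have order $3$, and their commutators generate the group of scalars $\langle\omega\rangle$. So $K$ has class $2$ and exponent $3$, and $G=V\rtimes K\in\W$.

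Let $a\in V$ be the indicator function of $\{0\}$. Let $\mathcal B\subseteq V$ be the set of the $2^{3^k}$ functions with values in $\F_2$. Each $b\in\mathcal B$ is a sum of translates of $a$, so the pair $a,b$ satisfies (1).

The image of $\F_2[K]$ in the endomorphism ring of $V$ contains the scalars $\F_4$, the translations, and multiplication by every character of $Y$. The characters span $V$, so it contains multiplication by every function. Hence for each $y\in Y$ there is $s_y\in\F_2[K]$ with
\begin{equation}\label{eq:sy}
v\,s_y=v(y)\,a\qquad(v\in V).
\end{equation}

Suppose that (2) fails for every $b\in\mathcal B$. We show that this is impossible when $k$ is large. For each $b$, choose $M_b$ and $D_b$ witnessing the failure. The group $G_b=\langle G,D_b\rangle\leq M_b$ is finite. Let $W_b$ be the normal Sylow $2$-subgroup of $G_b/O_3(G_b)$. As $V$ is a $2$-group, it embeds in $W_b$, compatibly with the action of $K$.

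The group $G_b$ acts on $W_b$ through a quotient of exponent $3$. So $W_b$ is a module for the group
\[
B=B(2k+m,3),
\]
where the first $2k$ free generators act as the generators of $K$, and the last $m$ act as generators of $D_b$. Let $B_0\cong B(m,3)$ be the subgroup generated by the last $m$ free generators. Lift each $s_y$ to $\F_2[B]$ using the first $2k$ free generators. Neither $B$ nor these lifts depend on $b$.

By assumption, $b=xo$ with $x\in\ncl{a}_{D_b}$ and $o\in O_3(D_b)$. The images of $b$ and $x$ modulo $O_3(G_b)$ lie in $W_b$. The image of $o$ is then a $3$-element of $W_b$, so it is trivial. Therefore
\[
b=a\,r_b\quad\text{in }W_b,\qquad\text{for some }r_b\in\F_2[B_0].
\]

Fix $r\in\F_2[B_0]$, and put $\mathcal B_r=\{b\in\mathcal B:r_b=r\}$. For $b\in\mathcal B_r$, define
\[
e_b=\prod_{y\in Y}\bigl(rs_y+1+b(y)\bigr)\in\F_2[B],
\]
with the factors in any order. If $b'\in\mathcal B_r$, then \eqref{eq:sy} gives $a\,rs_y=b's_y=b'(y)\,a$ in $W_{b'}$. Consequently, in $W_{b'}$,
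\[
a\,e_b=\prod_{y\in Y}\bigl(b'(y)+1+b(y)\bigr)\,a=
\begin{cases}a&\text{if }b=b',\\0&\text{if }b\neq b'.\end{cases}
\]
So the elements $e_b$ with $b\in\mathcal B_r$ are linearly independent in $\F_2[B]$, and $|\mathcal B_r|\leq|B|$. Summing over $r$ and using Fact~\ref{fact:3}, we find
\[
2^{3^k}\leq2^{3^{\kappa(m)}}\cdot3^{\kappa(2k+m)}.
\]
For fixed $m$, the logarithm of the right side is a cubic polynomial in $k$. The inequality therefore fails for large $k$.
\end{proof}

\subsection{An HNN-extension of large odd exponent}

\begin{proof}[Proof of Proposition C]
Define the \emph{length} of a group to be the supremum of the number of strict inclusions in a chain of its subgroups. A proper subgroup of $A$ is cyclic of order dividing $n$, so $A$ has length at most $1+\log_3n$. Length is subadditive in extensions. Hence $A\times A$ has length at most $2+2\log_3n$.

Put $Q=M\times M\times M$, and form the ordinary HNN-extension
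\[
\mathcal G=\bigl\langle Q,t\ \bigm|\ t^{-1}(x,y,x)\,t=(x,y,y)\quad(x,y\in A)\bigr\rangle.
\]
Both associated subgroups are isomorphic to $A\times A$. Projection to the first two coordinates extends to a homomorphism $\pi:\mathcal G\to M\times M$ with $\pi(t)=1$. This map is injective on the associated subgroups, and hence on every edge stabilizer of the Bass--Serre tree. We verify the two conditions of Fact~\ref{fact:Iv}; then $X=\mathcal G/\mathcal G^n$ is as required.

Let $g\in\mathcal G$ not be conjugate into $Q$, and put $S_j=\bigcap_{k=0}^jg^kQg^{-k}$. If $v$ is the vertex with stabilizer $Q$, then $gv\neq v$. The group $S_1$ fixes $v$ and $gv$, so it fixes an edge. Thus $S_1$ embeds in $A\times A$, and $\pi$ is injective on $S_1$.

For condition (2), consider the chain $S_1\geq S_2\geq\cdots$. We have $S_j=S_{j+1}$ for some $j$ with
\[
1\leq j\leq3+2\log_3n\leq\lfloor2^{-16}n\rfloor.
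\]
Since $S_{j+1}=S_j\cap gS_jg^{-1}$, it follows that $S_j\leq gS_jg^{-1}$. These two groups have the same finite length, so they are equal. Hence $S_j\leq\mathcal F(g)$. Any element $q$ as in condition (2) lies in $S_j$, and so in $\mathcal F(g)$.

For condition (1), note that $\mathcal F(g)\leq S_1$, so $\pi$ is injective on $\mathcal F(g)$. Since $\pi(g^n)=1$, the element $g^n$ centralizes $\mathcal F(g)$; that is, $\tau_g^n=1$. For $f\in\mathcal F(g)$ and $i\in\Z$, collecting terms gives $(g^if)^n=g^{in}f'$ with $f'\in\mathcal F(g)$. Applying $\pi$ shows that $f'=1$. The same collection in the holomorph gives $(\tau_g^if)^n=\tau_g^{in}f'=1$.
\end{proof}

\section{Examples}\label{sec:examples}

We begin with two families covered by Theorem~\ref{thm:A}, each of which includes $T_3$.

\begin{example}
For every $n$, the theory of groups of exponent $n$ and class at most $3$ has a model companion. So does the theory of any subvariety, for instance that of the $2$-Engel groups of exponent $n$.
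\end{example}

\begin{example}
For every prime $p$, the theory of metabelian groups of exponent $p$ has a model companion. Indeed, these groups are nilpotent of class at most $p$ by a theorem of Meier-Wunderli \cite{MW}.
\end{example}

The next examples concern the hypotheses used above.

\begin{example}
Finite exponent cannot be dropped from Theorem~\ref{thm:A}, since the variety of all groups of class at most $2$ has no model companion \cite{Sar76}. Nor can ``nilpotent metabelian'' be weakened to ``solvable''. The variety $\W$ has exponent $6$ and derived length at most $3$, and it has no model companion by Theorem~\ref{thm:B}.
\end{example}

\begin{example}
Lemma~\ref{lem:width} requires $M$ to be e.c. In the free group of $\V_3$ of countable rank, the element $[x_1,x_2]\cdots[x_{2N-1},x_{2N}]$ is not a product of fewer than $N$ commutators, by \cite[Lemma~5.3]{IMT}.
\end{example}

The variety $\V_n$ is known to be locally finite for $n=2,3,4,6$. Among these exponents, only $n=4$ is now undecided. Our results suggest the following questions, which we have not been able to answer.

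\begin{question}
Are $2$ and $3$ the only integers $n>1$ for which $T_n$ has a model companion?
\end{question}

\begin{question}
Does Theorem~\ref{thm:A} remain true if just one of the two hypotheses ``nilpotent'' and ``metabelian'' is omitted?
\end{question}

\end{document}
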